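\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\frac{dt}{t}}

\begin{document}

\title[The multiple Riemann $\xi$-function]{An elementary approach to the
multiple Riemann $\xi$-function and other iterated Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\theta_{\Q}(t)=\sum_{n\in\Z}e^{-\pi n^2t^2}$. The continuation, the poles
and the symmetry of $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ can all be read off
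from Riemann's formula \cite{Ri}, which we write as
\begin{equation}\label{Riemann}
\xi(s)=-\frac1s-\frac1{1-s}
+\int_0^1\big(\theta_{\Q}(t)-t^{-1}\big)t^s\dt
+\int_1^{\infty}\big(\theta_{\Q}(t)-1\big)t^s\dt\ .
\end{equation}
In \cite{Br}, Brown introduced functions $\xi(s_1,\ldots,s_r)$ of several
variables, as regularised iterated Mellin transforms of $\theta_{\Q}$. The aim of
this note is to extend \eqref{Riemann} to these functions, and thereby to give
a short proof of his main result (\cite{Br}, theorem 1.1).

\begin{thm}[Brown]\label{thmxi}
The function $\xi(s_1,\ldots,s_r)$ continues meromorphically to $\C^r$, and
\begin{align*}
\xi(s_1,\ldots,s_r)&=\xi(1-s_r,\ldots,1-s_1)\ ,\\
\xi(s_1,\ldots,s_p)\,\xi(s_{p+1},\ldots,s_{p+q})
&=\sum_{\sigma\in\Sigma_{p,q}}\xi(s_{\sigma(1)},\ldots,s_{\sigma(p+q)})\ .
\end{align*}
Its poles are simple, and are precisely the hyperplanes $s_1+\ldots+s_k=k$ and
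$s_k+\ldots+s_r=0$, for $1\leq k\leq r$. Along the latter,
$$
\mathrm{Res}_{s_k+\ldots+s_r=0}\ \xi(s_1,\ldots,s_r)=
\frac{(-1)^{r-k+1}\,\xi(s_1,\ldots,s_{k-1})}
{(s_{k+1}+\ldots+s_r)\cdots(s_{r-1}+s_r)\,s_r}\ .
$$
\end{thm}

Here $\xi$ of the empty sequence is $1$, and $\Sigma_{p,q}$ consists of the
permutations $\sigma$ for which $\sigma(1),\ldots,\sigma(p+q)$ contains both
$1,\ldots,p$ and $p+1,\ldots,p+q$ as subsequences.

The starting point is that, on the domain $0<t_1<\ldots<t_r$, no variable can
tend to $0$ unless $t_1$ does, or to $\infty$ unless $t_r$ does. It is therefore
enough to correct the two \emph{outermost} theta functions. For $r\geq2$, the
ordinary integral
$$
\int_{0<t_1<\ldots<t_r}\big(\theta_{\Q}(t_1)-t_1^{-1}\big)\,
\theta_{\Q}(t_2)\cdots\theta_{\Q}(t_{r-1})\,\big(\theta_{\Q}(t_r)-1\big)
\prod_{k=1}^r t_k^{s_k}\frac{dt_k}{t_k}
$$
converges on the whole of $\C^r$, and has the required symmetry. The corrections
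are powers of $t$, and can be integrated out. Doing this repeatedly gives one
formula, \eqref{main}, which exhibits the continuation, functional equation,
poles and residues. The shuffle identities come from the Leibniz rule. The
argument is the same for arbitrary theta functions, so we also prove Brown's
general theorem (\cite{Br}, theorem 3.1).

The proof in \cite{Br} cuts the path of integration at $t=1$ and writes the
function as a sum of products of regularised iterated integrals. It relies on the
theory of tangential base points of \cite{MMV}, \S4, for their convergence,
composition and shuffle relations. Below, the path is cut only in one-dimensional
integrals, as in \eqref{Riemann}. Every integral converges absolutely, and
nothing is taken from \cite{Br} or \cite{MMV} except the definition.

\section{Theta functions and Mellin transforms}

\subsection{Theta functions}
Say that a function \emph{decays rapidly} at $\infty$ (respectively at $0$) if it
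is $O(t^{-N})$ (respectively $O(t^{N})$) there, for every $N$. Let
$\theta_1,\ldots,\theta_r$ be continuous functions on $(0,\infty)$ such that
\begin{enumerate}
\item $\theta_k(t^{-1})=\eps_k\,t^{w_k}\,\theta_k(t)$ for some constants
$\eps_k,w_k$;
\item $\theta_k=\theta_k^{\infty}+\theta_k^0$, where
$\theta_k^{\infty}=\sum_m c_{k,m}t^m$ is a polynomial and $\theta_k^0$ decays
rapidly at $\infty$.
\end{enumerate}
These are the hypotheses of \cite{Br}, \S3, with rapid decay in place of
exponential decay. We discard the trivial case where some $\theta_k$ is zero.
Applying (1) twice then gives $\eps_k^2=1$.

For $s=(s_1,\ldots,s_r)\in\C^r$, put
$$
f_k(t)=\theta_k(t)\,t^{s_k}\ ,\qquad
u_k(t)=\eps_k\,\theta_k^{\infty}(t^{-1})\,t^{s_k-w_k}\ ,\qquad
v_k(t)=\theta_k^{\infty}(t)\,t^{s_k}\ .
$$
Since $f_k-u_k=\eps_k\theta_k^0(t^{-1})t^{s_k-w_k}$ and
$f_k-v_k=\theta_k^0(t)t^{s_k}$,
\begin{equation}\label{decay}
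f_k-u_k\ \hbox{ decays rapidly at }0\ ,\qquad
f_k-v_k\ \hbox{ decays rapidly at }\infty\ .
\end{equation}
In particular $f_k,u_k,v_k$ are $O(t^C+t^{-C})$ for some $C$. These estimates are
locally uniform in $s$. Call $s$ \emph{large} if every exponent of $t$ occurring
in the $u_k$ and $v_k$ has positive real part.

\subsection{Iterated integrals}
Let $g_1,\ldots,g_n$ be continuous on $(0,\infty)$, of at most polynomial growth at
$\infty$, and $O(t^{\delta})$ at $0$ for some $\delta>0$. This holds for
$f_k,u_k,v_k$ when $s$ is large. Write
$$
[g_1|\cdots|g_n]_T=\int_{0<t_1<\ldots<t_n<T}
g_1(t_1)\cdots g_n(t_n)\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}\ ,
$$
the empty bracket being $1$. For $n\geq1$ the integral converges absolutely, and
as a function of $T$ it satisfies the same conditions as the $g_k$. If $g_n$
decays rapidly at $\infty$, it also converges absolutely for $T=\infty$. We omit
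the subscript when $T=\infty$. Decomposing a product of two simplices according
to the order of the variables gives the usual identity \cite{Ch}
\begin{equation}\label{shuffleT}
[g_1|\cdots|g_p]_T\,[g_{p+1}|\cdots|g_{p+q}]_T
=\sum_{\sigma\in\Sigma_{p,q}}[g_{\sigma(1)}|\cdots|g_{\sigma(p+q)}]_T\ .
\end{equation}

For large $s$, set
$$
A_k(t)=[u_1|\cdots|u_k]_t\ ,\qquad
B_k(t)=(-1)^{r-k+1}\,[v_r|\cdots|v_k]_t\ ,
$$
so that $A_0=B_{r+1}=1$. Only powers of $t$ are being integrated here. With
$$
a_k=\sum_{l\leq k}(w_l-s_l+m_l)\ ,\qquad b_k=\sum_{l\geq k}(s_l+m_l)\ ,
$$
and each $m_l$ running over the exponents which occur in $\theta_l^{\infty}$, we
find
\begin{equation}\label{AB}
A_k(t)=\sum_{m_1,\ldots,m_k}t^{-a_k}\prod_{l\leq k}
\frac{-\eps_l\,c_{l,m_l}}{a_l}\ ,\qquad
B_k(t)=\sum_{m_k,\ldots,m_r}t^{b_k}\prod_{l\geq k}\frac{-c_{l,m_l}}{b_l}\ .
\end{equation}
We use \eqref{AB} to define $A_k,B_k$ for every $s$ at which the denominators are
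non-zero.

\begin{defn}[\cite{Br}, \S3.2]
For large $s$, the iterated Mellin transform of $\theta_1,\ldots,\theta_r$ is
\begin{equation}\label{def}
\Lambda(\theta_1,\ldots,\theta_r;s_1,\ldots,s_r)
=\sum_{j=1}^r\big[f_1\,|\cdots|\,f_{j-1}\,|\,(f_j-v_j)B_{j+1}\big]\ .
\end{equation}
It is denoted by $\xi(s_1,\ldots,s_r)$ when every $\theta_k$ is equal to
$\theta_{\Q}$.
\end{defn}

The $j$th term of \eqref{def} is
$$
(-1)^{r-j}\int_0^{\infty}[f_1|\cdots|f_{j-1}]_t\;[v_r|\cdots|v_{j+1}]_t\;
\theta_j^0(t)\,t^{s_j}\dt\ .
$$
On multiplying out the two brackets by \eqref{shuffleT}, one obtains, term for
term, the expression by which $\Lambda$ is defined in \cite{Br} using the operator
$\mathcal R$.

\section{Iterated Mellin transforms}

\begin{thm}[Brown]\label{thmLambda}
The function $\Lambda$ continues meromorphically to $\C^r$. Its poles are at most
simple, and lie on the finitely many hyperplanes $a_k=0$ and $b_k=0$, where
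$1\leq k\leq r$ and each $m_l$ involved is an exponent occurring in
$\theta_l^{\infty}$. In particular, it is entire if all the $\theta_l^{\infty}$
are zero. Furthermore,
$$
\Lambda(\theta_1,\ldots,\theta_r;s_1,\ldots,s_r)=\eps_1\cdots\eps_r\,
\Lambda(\theta_r,\ldots,\theta_1;w_r-s_r,\ldots,w_1-s_1)\ ,
$$
and, for $p+q=r$,
\begin{multline*}
\Lambda(\theta_1,\ldots,\theta_p;s_1,\ldots,s_p)\,
\Lambda(\theta_{p+1},\ldots,\theta_r;s_{p+1},\ldots,s_r)\\
=\sum_{\sigma\in\Sigma_{p,q}}
\Lambda(\theta_{\sigma(1)},\ldots,\theta_{\sigma(r)};
s_{\sigma(1)},\ldots,s_{\sigma(r)})\ .
\end{multline*}
\end{thm}

\subsection{Riemann's formula in several variables}

\begin{lem}\label{lemLeibniz}
Let $s$ be large and $r\geq1$. Let $(g_k)$ be either $(f_k)$ or $(u_k)$, and put
$G_k(t)=[g_1|\cdots|g_k]_t$. Then for $0<T<\infty$,
$$
\sum_{j=1}^r\int_0^T G_{j-1}\,(g_j-v_j)\,B_{j+1}\dt
=\sum_{k=0}^rG_k(T)\,B_{k+1}(T)\ .
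$$
\end{lem}

\begin{proof}
Both sides tend to $0$ with $T$. They have the same derivative, because
$t\,G_j'=G_{j-1}g_j$ and $t\,B_j'=-v_jB_{j+1}$ for $1\leq j\leq r$.
\end{proof}

For $1\leq i\leq j\leq r$, define
\begin{align*}
E_{ij}&=\big[A_{i-1}(f_i-u_i)\,|\,f_{i+1}\,|\cdots|\,f_{j-1}\,|\,
(f_j-v_j)B_{j+1}\big]\qquad\hbox{if } i<j\ ,\\
E_{jj}&=\int_0^1A_{j-1}(f_j-u_j)B_{j+1}\dt
+\int_1^{\infty}A_{j-1}(f_j-v_j)B_{j+1}\dt\ .
\end{align*}

\begin{prop}
For large $s$,
\begin{equation}\label{main}
\Lambda(\theta_1,\ldots,\theta_r;s_1,\ldots,s_r)
=\sum_{k=0}^rA_k(1)\,B_{k+1}(1)+\sum_{1\leq i\leq j\leq r}E_{ij}\ .
\end{equation}
\end{prop}

\begin{proof}
Writing $f_i=(f_i-u_i)+u_i$, and integrating out the first variable in the second
summand, gives
$$
[A_{i-1}f_i\,|\,g\,|\cdots]=[A_{i-1}(f_i-u_i)\,|\,g\,|\cdots]+[A_i\,g\,|\cdots]\ .
$$
Apply this to the $j$th term of \eqref{def} for $i=1,\ldots,j-1$ in turn. All
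integrals converge absolutely, since the last entry always contains $f_j-v_j$.
The result is
$$
\sum_{i<j}E_{ij}+\int_0^{\infty}A_{j-1}(f_j-v_j)B_{j+1}\dt
=\sum_{i\leq j}E_{ij}+\int_0^1A_{j-1}(u_j-v_j)B_{j+1}\dt\ .
$$
Now sum over $j$, and use lemma \ref{lemLeibniz} with $g_k=u_k$ and $T=1$.
\end{proof}

\subsection{Meromorphic continuation}\label{sectCont}
Substitute \eqref{AB} into $E_{ij}$. It becomes a finite linear combination of terms
\begin{equation}\label{term}
\frac{I(s)}{a_1\cdots a_{i-1}\,b_{j+1}\cdots b_r}\ ,
\end{equation}
where $I(s)$ is the same integral with $t^{-a_{i-1}}$ and $t^{b_{j+1}}$ in place
of $A_{i-1}$ and $B_{j+1}$.

We claim that $I$ is entire. Denote its variables by $t_i<\ldots<t_j$, and let
$H=\max(t_i^{-1},t_j)\geq1$. Every variable lies between $H^{-1}$ and $H$, so every
factor of the integrand is $O(H^C)$ for some $C$. By \eqref{decay}, one factor is
$O(H^{-N})$ for all $N$: namely $(f_i-u_i)(t_i)$ if $H=t_i^{-1}$, and
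$(f_j-v_j)(t_j)$ if $H=t_j$. This includes the case $i=j$. The integrand is thus
$O(H^{-r})$, locally uniformly in $s\in\C^r$. Since
$H^{-r}\leq\prod_{k=i}^j\min(t_k,t_k^{-1})$, which is integrable against
$\prod dt_k/t_k$, the claim follows.

The factors in the denominator of \eqref{term} involve different sets of
variables $s_l$, and so define distinct hyperplanes. The same holds for the
denominators $a_1\cdots a_k\,b_{k+1}\cdots b_r$ in $A_k(1)B_{k+1}(1)$. Hence
\eqref{main} continues $\Lambda$ to $\C^r$, with poles as stated in theorem
\ref{thmLambda}. It is valid, with absolutely convergent integrals, everywhere off
these hyperplanes.

\subsection{Functional equation}
Write $k'=r+1-k$, and mark with a tilde the objects attached to
$(\theta_r,\ldots,\theta_1;w_r-s_r,\ldots,w_1-s_1)$. By hypothesis (1) and the
definitions,
\begin{equation}\label{inv1}
f_k(t^{-1})=\eps_k\tilde f_{k'}(t)\ ,\qquad
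u_k(t^{-1})=\eps_k\tilde v_{k'}(t)\ ,\qquad
v_k(t^{-1})=\eps_k\tilde u_{k'}(t)\ .
\end{equation}
On reversing the order of the $m_l$ we have $a_k=\tilde b_{k'}$ and
$b_k=\tilde a_{k'}$, so \eqref{AB} gives
\begin{equation}\label{inv2}
A_k(t^{-1})=\eps_1\cdots\eps_k\,\tilde B_{k'}(t)\ ,\qquad
B_k(t^{-1})=\eps_k\cdots\eps_r\,\tilde A_{k'}(t)\ .
\end{equation}
Inverting all the variables of integration reverses their order and preserves the
measure. Therefore, with $\eps=\eps_1\cdots\eps_r$,
$$
E_{ij}=\eps\,\tilde E_{j'i'}\qquad\hbox{and}\qquad
A_k(1)B_{k+1}(1)=\eps\,\tilde A_{r-k}(1)\tilde B_{r-k+1}(1)\ .
$$
So the functional equation holds term by term in \eqref{main}.

\subsection{Shuffle product}
By analytic continuation we may take $s$ to be large. Let $\NN$ be the space of
functions of $T\geq1$ spanned by the powers $T^{\alpha}$ with
$\mathrm{Re}\,\alpha>0$ and by the functions which decay rapidly at $\infty$. It is
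closed under multiplication. It contains no non-zero constant. Indeed, the
commuting operators $h(T)\mapsto h(2T)-2^{\alpha}h(T)$ kill $T^{\alpha}$ and
preserve rapid decay, so finitely many of them make any given element of $\NN$
decay rapidly, whereas they multiply constants by $1-2^{\alpha}\neq0$.

Put $F_k(T)=[f_1|\cdots|f_k]_T$. For $g_k=f_k$, the left-hand side of lemma
\ref{lemLeibniz} differs from \eqref{def} by an integral from $T$ to $\infty$,
which decays rapidly. Hence
$$
F_r+\sum_{k<r}F_k\,B_{k+1}\ \equiv\
\Lambda(\theta_1,\ldots,\theta_r;s_1,\ldots,s_r)\pmod{\NN}\ .
$$
For $k<r$ we have $B_{k+1}\in\NN$ by \eqref{AB}, and $F_k\in\C+\NN$ by induction on
$r$, starting from $F_0=1$. The sum therefore lies in $\NN$, and
$$
[f_1|\cdots|f_r]_T\ \equiv\
\Lambda(\theta_1,\ldots,\theta_r;s_1,\ldots,s_r)\pmod{\NN}\ .
$$
The shuffle identity for $\Lambda$ is now \eqref{shuffleT}, read modulo $\NN$.
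This completes the proof of theorem \ref{thmLambda}. \qed

\begin{rem}
This last step follows familiar lines. The limit of $\sum_k F_kB_{k+1}$ is the
kind of expression used to define a tangential base point in \cite{MMV}, \S4.
Treating a regularised iterated integral as a constant term, in the manner of
Hadamard's finite part, is also standard: see Manchon and Paycha \cite{MP} for
symbols, and Brunault and Zudilin \cite{BZ}, \S2, for integer exponents. The
latter also use a telescoping derivative like that of lemma \ref{lemLeibniz}.
\end{rem}

\subsection{The case without self-duality}
Suppose, as in \cite{Br}, \S3.3, that
$\theta_k(t^{-1})=\eps_kt^{w_k}\check\theta_k(t)$, where $\theta_k$ and
$\check\theta_k$ both satisfy (2). Define $u_k$, and hence $A_k$, using
$\check\theta_k^{\infty}$ instead of $\theta_k^{\infty}$. Let the tilde refer to
$\check\theta_r,\ldots,\check\theta_1$, whose constants are
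$\eps_r^{-1},\ldots,\eps_1^{-1}$. Equations \eqref{inv1} and \eqref{inv2} are
unchanged, and the same proof gives theorem \ref{thmLambda}, with $\check\theta_k$
on the right of the functional equation and the exponents of the
$\check\theta_l^{\infty}$ in the $a_k$.

\section{Examples}

\subsection{Length one}
The function $\theta_{\Q}$ satisfies (1) and (2) with $\eps=w=1$ and
$\theta_{\Q}^{\infty}=1$, by Jacobi's identity
$\theta_{\Q}(t^{-1})=t\,\theta_{\Q}(t)$. For $r=1$ we have $B_1(1)=-1/s$ and
$A_1(1)=-1/(1-s)$, and \eqref{main} is exactly \eqref{Riemann}.

\subsection{Length two}
Let $e(s)$ denote the sum of the two integrals in \eqref{Riemann}, and let
$e(s_1,s_2)$ be the integral displayed after theorem \ref{thmxi}, for $r=2$. Both
are entire, and \eqref{main} reads
\begin{multline*}
\xi(s_1,s_2)=\frac1{(s_1+s_2)s_2}+\frac1{(1-s_1)s_2}
+\frac1{(1-s_1)(2-s_1-s_2)}\\
-\frac{e(s_1+s_2)}{s_2}-\frac{e(s_1+s_2-1)}{1-s_1}+e(s_1,s_2)\ .
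\end{multline*}
By \eqref{Riemann}, this can be regrouped as
$$
\xi(s_1,s_2)=e(s_1,s_2)-\frac{\xi(s_1+s_2)}{s_2}-\frac{\xi(s_1+s_2-1)}{1-s_1}\ .
$$
Brown obtains this decomposition in \cite{Br}, \S9.2, where the entire term
appears as an integral of a real analytic Eisenstein series. It is the closest
precursor of \eqref{main} that I know of.

\section{Poles of the multiple Riemann $\xi$-function}

\begin{proof}[Proof of theorem \ref{thmxi}]
Take every $\theta_k$ equal to $\theta_{\Q}$. All the $m_l$ are zero, so that
$$
a_k=k-(s_1+\ldots+s_k)\ ,\qquad b_k=s_k+\ldots+s_r\ ,\qquad
B_l(t)=\frac{(-1)^{r-l+1}\,t^{b_l}}{b_l\cdots b_r}\ .
$$
In view of theorem \ref{thmLambda}, it remains to compute the residues, and to see
that each of the $2r$ distinct hyperplanes $a_k=0$, $b_k=0$ really is a pole.

The residue along $b_k=0$ is the restriction of $b_k\,\xi$ to that hyperplane. At
a point of it which lies on none of the others, we have $b_l=s_l+\ldots+s_{k-1}$
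for $l\leq k$, and so
$$
(b_kB_l)\big|_{b_k=0}=
\begin{cases}\rho\,B_l^{*}&\hbox{if } l\leq k\ ,\\ 0&\hbox{if } l>k\ ,\end{cases}
\qquad\hbox{where}\qquad\rho=\frac{(-1)^{r-k+1}}{b_{k+1}\cdots b_r}\ ,
$$
and $B_l^{*}$ is the function $B_l$ attached to $(s_1,\ldots,s_{k-1})$. Each term
of \eqref{main} contains exactly one factor $B_l$, and by \S\ref{sectCont} its
only possible pole at this point comes from the denominator of that factor. Taking
the residue therefore turns \eqref{main} into $\rho$ times the same formula in
length $k-1$. The residue is thus $\rho\,\xi(s_1,\ldots,s_{k-1})$, as required.
For $k=1$ only the term $A_0(1)B_1(1)$ contributes, and the residue is $\rho$.

The case $k=1$ shows that $\xi$ does not vanish identically in any length. Hence
none of these residues is identically zero, and every hyperplane $b_k=0$ is a
pole. By the functional equation, so is every hyperplane $a_k=0$.
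\end{proof}

\section{Further comments}

When all the $\theta_k^{\infty}$ are zero, only the term $E_{1r}$ of \eqref{main}
survives. For cusp forms this is Manin's iterated Mellin transform \cite{Ma}.

For modular forms on $\Gamma_0(N)$, Yokomizo \cite{Yo}, \S3, has rederived the
continuation and the functional equation. He too integrates out the constant terms
explicitly, but retains the composition of paths used in \cite{Br}, and continues
the iterated integrals along the two halves separately. The shuffle identities for
the continued functions, their residues, and the comparison with \eqref{def} are
not treated there.

\end{document}
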